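# Almost sure convergence at a polynomial rate for the circle packing and the uniformization of mated-CRT maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holden and Yu proved that the circle packing and the Riemann uniformization of the mated-CRT map converge to Liouville quantum gravity in probability, with no rate. For every $\gamma\in(0,2)$, in the plane and on the sphere, we prove that the convergence is almost sure and that the uniform error is at most $n^{-\alpha}$ for some $\alpha=\alpha(\gamma)>0$.

## 1. The result

Fix $\gamma\in(0,2)$, and put $Q=2/\gamma+\gamma/2$ and $\chi=Q-\gamma$. Let $h$ be the field of a $\gamma$-quantum cone in the circle average embedding (the *plane*) or of a unit area quantum sphere (the *sphere*), with marked points $0,\infty$. Let $\eta$ be an independent space-filling $\mathrm{SLE}_{16/\gamma^2}$ from $\infty$ to $\infty$, parametrized by the quantum area $\mu_h$. Its time set is $\mathbb R$ in the plane, with $\eta(0)=0$, and $[0,1]$ on the sphere.

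The mated-CRT map $\mathcal G^\varepsilon$ is a triangulation with a vertex $x\in\varepsilon\mathbb Z$ for each *cell* $\eta([x-\varepsilon,x])$. Let $(L,R)$ be the boundary length process of $\eta$ [DMS, MS]. Vertices $x_1<x_2$ are adjacent if

$$\max\Big(\inf_{[x_1-\varepsilon,x_1]}L,\ \inf_{[x_2-\varepsilon,x_2]}L\Big)\le\inf_{[x_1,x_2-\varepsilon]}L, \tag{1}$$

or if the same holds for $R$. If both hold and the vertices are not consecutive, they form a *double edge*. On the sphere, the first and last vertices count as consecutive. Geometrically, edges correspond to arcs shared by the left or right boundaries of two cells, and are ordered as these arcs are. We consider the two embeddings of [HY].

* **(U)** Glue equilateral triangles along $\mathcal G^\varepsilon$ and map the resulting surface conformally onto $\mathbb C$ or $\widehat{\mathbb C}$.
* **(P)** For each double edge, delete the vertices on one side and merge the two edges. The side kept is the infinite one in the plane, and the one with at least $3/4$ of the vertices on the sphere. Circle pack the resulting simple triangulation, called the *core*. A surviving vertex is placed at the centre of its disc. A deleted vertex is placed at the tangency point corresponding to the outermost double edge that deletes it.

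**Previous results.** Holden and Yu [HY, Theorems 1.2–1.7] proved that both embeddings of $\mathcal G^{1/n}$ approach $x\mapsto\eta(x)$ in probability, in the plane, the sphere and the disk. The Tutte and Smith embeddings were treated in [GMS21] and [BGS]. Convergence under conformal embeddings is also known for uniform triangulations [HSu, HWWM], tree-weighted maps [Ho, HY2] and FK maps [OAI]. These convergence theorems are qualitative. There is a polynomial bound on edge lengths in a Tutte embedding [GMS19], but it does not bound the distance to the limit. To my knowledge, no rate of convergence was known for these embeddings.

Let $d$ be the spherical metric. For an embedding $F_n$ of $\mathcal G^{1/n}$, put $\eta_n(t)=F_n(\lceil nt\rceil/n)$, with $t\in(0,1]$ on the sphere.

**Theorem 1.** *There is $\alpha=\alpha(\gamma)>0$ such that the following holds in the plane and on the sphere, for both (U) and (P). Almost surely, for every sufficiently large $n$, the embedding $F_n$ can be normalized so that*

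$$\sup_t\, d\big(\eta_n(t),\eta(t)\big)\le n^{-\alpha},$$

*and every face (case U) or disc (case P) has spherical diameter at most $n^{-\alpha}$.*

The vertex measure $\mu_n=\frac1n\sum_x\delta_{F_n(x)}$ and $\mu_h$ are the images of Lebesgue measure under $\eta_n$ and $\eta$. So one can be transported to the other by moving mass a spherical distance at most $n^{-\alpha}$. On the sphere this also bounds their Prokhorov distance. Thus Theorem 1 makes the convergence in [HY, Theorems 1.2, 1.4, 1.5, 1.7] almost sure and quantitative.

A power law is the correct form of the error. The set $\eta((0,1])$ has positive area and $\eta_n$ takes at most $n$ values on $(0,1]$, so the supremum is at least a random constant times $n^{-1/2}$. We do not find the optimal exponent, and we do not treat the disk.

**Method.** Suppose the discrete conformal structure is correct up to an error $\delta$ on small discs. Gluing these discs produces a Beltrami coefficient of size $\delta$. Its linear part is local and changes sign under a quarter turn, so it averages out, leaving an error of order $\delta^2$. A second step shows that boundedly many bad discs are harmless, which improves the probability estimate. The plane theorems of [HY] start the iteration.

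Multiscale arguments based on isotropy are familiar from [SZ]. Homogenization of random Beltrami coefficients is studied in [ARST, IM]. A difficulty specific to our model is that the cells are not local, since their time endpoints depend on the whole curve. Lemma 5 deals with this.

**Notation.** Constants $C,c>0$ may depend on $\gamma$ and on the integers $m,J$ below. The parameters $\delta,r,s,\varepsilon_*$ are always sufficiently small. For a disc $B$, $tB$ is its concentric dilate. We write $\mathcal C$ and $\mathcal B$ for the Cauchy and Beurling transforms, and $h_r(z)$ for circle averages.

## 2. Two packings of the same complex

Take a finite union of faces of an oriented simple triangulation. Assign discs to its vertices, externally tangent along edges. Each face gives a triangle of centres, whose incircle passes through the three tangency points. Send vertices to centres, edge midpoints to tangency points and face centres to incentres, and extend affinely over the barycentric subdivision. If this map is injective and orientation preserving, we call it a *packing map*. Its *mesh* is the largest diameter of the image of a face.

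We need a quantitative form of the theorem of He and Schramm [HS], with no degree bound. The proof uses the length–area method [RS, HS] and the kite decomposition (see [BS]).

**Lemma 2.** *Let $g,\tilde g$ be packing maps of the same complex. Suppose that the image of $g$ contains $B(0,10)$ and that its mesh is at most $\omega\le\omega_0$. Put $f=\tilde g\circ g^{-1}$. Then there is a univalent $H$ on $B(0,2)$, whose image contains $f(B(0,1))$, such that*

$$|H^{-1}(f(z))-z|\le C\omega^{1/4}\qquad(|z|<1).$$

*The constants $C,\omega_0$ are absolute.*

*Proof.* Write $B_t=B(0,t)$. Call vertices and faces *nodes*. Each node $x$ has a disc $D_x$ (packing disc or inscribed disc), with centre $c_x$ and radius $r_x$. Tildes refer to $\tilde g$.

An incident vertex and face $x,y$ determine a kite made of two right triangles with legs $r_x,r_y$. The kites tile the image of $g$, and the kite $xy$ lies in $D_x\cup D_y$. All nodes used below are interior, so $D_x$ lies in the union of the kites at $x$. Discs of the same type have disjoint interiors.

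*Step 1: a growth bound.* The two circles cut every kite into three pieces in the same pattern. So we can modify $f$ inside each kite to get a homeomorphism $f_0$ that respects these pieces. Normalize $\tilde g$ so that $f_0(0)=0$ and $\max_{\overline B_1}|f_0|=1$. Put $\Lambda=\max_{\overline B_6}|f_0|$ and $\Sigma=[-7,7]^2$.

Pulling back an outward ray gives a continuum $E\subset\Sigma$ from $\overline B_6$ to $\partial\Sigma$ on which $|f_0|\ge\Lambda$. For $1<t<\Lambda$, the set $\{z\in\Sigma:|f_0(z)|=t\}$ has a coordinate projection of measure at least $1$. Otherwise the horizontal and vertical cross-sections of $\Sigma$ that miss it would form a connected set meeting both $\overline B_1$ and $E$.

Hence $\sum2r_x\ge1$, where the sum is over nodes that have a kite meeting $\Sigma$ and whose disc $\tilde D_x$ meets $\{|w|=t\}$. Only boundedly many of these have $\tilde r_x>t/10$, so the others satisfy $\sum r_x\ge1/4$. Integrate against $dt/t$ and apply Cauchy–Schwarz over the nodes that occur:

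$$\log\Lambda\le C\sum\frac{r_x\tilde r_x}{|\tilde c_x|}\le C\Big(\sum r_x^2\Big)^{1/2}\Big(\int_{1/2<|w|<2\Lambda}\frac{d^2w}{|w|^2}\Big)^{1/2}\le C\sqrt{\log4\Lambda}.$$

Thus $\Lambda\le C$. It follows that $|f|\le C$ on $B_{5.5}$, while $\operatorname{diam}f(B_2)\ge1$.

*Step 2: an energy bound.* Put $\lambda_x=\tilde r_x/r_x$, $d_{xy}=(r_x^2+r_y^2)^{1/2}$ and $\theta_{xy}=\arctan(r_y/r_x)$. Then $\sum_y\theta_{xy}=\sum_y\tilde\theta_{xy}=\pi$, and

$$\sin(\tilde\theta_{xy}-\theta_{xy})=(\lambda_y-\lambda_x)\frac{r_xr_y}{d_{xy}\tilde d_{xy}}.$$

So $\tilde\theta_{xy}-\theta_{xy}=\kappa_{xy}(\lambda_y-\lambda_x)$, where $\kappa_{xy}=\kappa_{yx}$ lies between $1$ and $\pi/2$ times $r_xr_y/(d_{xy}\tilde d_{xy})$. In particular, $\lambda$ is harmonic for the conductances $\kappa$.

Let $\psi$ be a Lipschitz cutoff equal to $1$ on $B_{4.5}$ and supported in $B_5$, and put $\psi_x=\psi(c_x)$. Testing harmonicity against $\psi^2\lambda$ gives

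$$\sum\kappa_{xy}(\psi_y\lambda_y-\psi_x\lambda_x)^2=\sum\kappa_{xy}\lambda_x\lambda_y(\psi_y-\psi_x)^2\le C\sum\frac{\tilde r_x\tilde r_y}{\tilde d_{xy}}(r_x+r_y).$$

The last sum is over kites meeting $B_5$. Since $\tilde r_x\tilde r_y/\tilde d_{xy}=\tilde r_x\sin\tilde\theta_{xy}$, it is at most $\pi\sum_xr_x\tilde r_x$. This is bounded, by Cauchy–Schwarz and Step 1.

The kite $xy$ has area $r_xr_y$, and $|\bar\partial f|=|\lambda_x-\lambda_y|/2$ on it. Since $d_{xy}\tilde d_{xy}\le C\omega$, we obtain $\int_{B_4}|\bar\partial f|^2\le C\omega$.

*Step 3: uniform approximation.* Let $f_1=\mathcal C(1_{B_4}\bar\partial f)$, so that $\|f_1\|_{W^{1,2}(B_4)}\le C\omega^{1/2}$. Then $H=f-f_1$ is holomorphic on $B_4$, and $|H'|\le C$ on $B_{3.5}$.

Around each $z\in B_3$ there is a circle of radius in $[\omega^{1/4},2\omega^{1/4}]$ on which $\int(|f_1|^2+|\nabla f_1|^2)\le C\omega^{3/4}$. On this circle $|f_1|\le C\omega^{1/4}$, and so $|f-H(z)|\le C\omega^{1/4}$. Since $f$ is open, $|f(z)-H(z)|\le C\omega^{1/4}$.

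As $\omega\to0$, any subsequential limit of such functions $H$ is nonconstant by Step 1. It is also a uniform limit of injective maps on $B_3$, so it is univalent there by the argument principle. Hence, for small $\omega$, $H$ is univalent on $B_2$ with $|H'|\ge c$. Koebe's theorem finishes the proof. ∎

## 3. Gluing charts

This section is deterministic. Let $\Omega=B(0,0.4)$. Let $\Phi$ be a continuous complex function on a finite union of faces of an oriented triangulated surface. Assume that $\Phi$ is affine on each face and that $\Phi^{-1}(\Omega)$ is open in the surface. We do not assume that $\Phi$ is injective. Let $F$ be an injective map into $\mathbb C$ of the faces meeting $\Phi^{-1}(\Omega)$. It is holomorphic in case (U) and a packing map in case (P).

The *picture* of a disc $B=B(z,r)$ is the complex of faces meeting $\Phi^{-1}(B)$, together with the function $(\Phi-z)/r$. A *$\delta$-chart* on $B$ is a map $g$ with $|g-\Phi|\le\delta r$ on $\Phi^{-1}(B)$ which is

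* in case (U), injective and holomorphic on $\Phi^{-1}(B)$;
* in case (P), a packing map of this complex, of mesh at most $\delta^8r$.

We call $B$ *$\delta$-flat* if it has a $\delta$-chart and $\Phi^{-1}(\frac12B)\neq\emptyset$. Flatness depends only on the picture, and it persists when $\delta$ increases.

Properness of $\Phi$ over $\Omega$ gives two facts.

* **Covering.** Suppose $g$ is continuous and injective on $\Phi^{-1}(B(z,r))$, with $|g-\Phi|\le e<r/4$, and $\Phi^{-1}(B(z,r/2))\ne\emptyset$. Then the image of $g$ contains $B(z,r-e)$, because its intersection with that disc is nonempty, open and relatively closed.
* **Maximum principle.** If $D\subset\Omega$ is a closed disc and $c\in\mathbb C$, the maximum of $|F-c|$ on $\Phi^{-1}(D)$ is attained on $\Phi^{-1}(\partial D)$, because $F$ is open.

Let $z_0\in\{0,1/4\}$, and let $S$ be the open square of side $1/10$ centred at $z_0$. Put $\ell=r/200$. The *grid points* $z_i$, $i\ge1$, are the points of $\ell\mathbb Z^2$ within distance $r$ of $S$. Put $B_i=B(z_i,r)$. Fix a smooth partition of unity $\psi_i(z)=\psi((z-z_i)/\ell)$, where $\psi\ge0$ is supported in the unit disc and invariant under a quarter turn.

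Given a chart $g_i$ on $B_i$, let $e_i(z)$ be the average of $g_i(x)-z$ over the vertices $x$ for which $\Phi(x)$ is nearest to $z$. Define

$$Z_i=\ell^{-2}\int e_i\,\bar\partial\psi_i\,d^2z.$$

Rotating the picture and its chart by a quarter turn replaces $Z_i$ by $-Z_i$. Indeed, after a change of variables, each of $e_i$ and $\bar\partial\psi_i$ acquires a factor $\sqrt{-1}$.

**Proposition 3.** *Fix $m$. Let $\delta$ be small, $r\le\delta^{300}$ and $s=\delta^2$. Suppose that all faces have $\Phi$-diameter at most $r^2$, and that every point of $\Omega$ is within $r^2$ of the image of a vertex.*

*(a) Suppose the centres of the $B_i$ that are not $\delta$-flat are covered by $m$ discs $B(y_k,2\sqrt r)$. Then a complex affine image $F^*$ of $F$ is a $\delta^{3/4}$-chart on $B(z_0,s)$. The faces meeting $\Phi^{-1}(B(z_0,s))$ have $F^*$-diameter at most $\delta^{14}$.*

*(b) Put $\tau=\delta^5$, and divide $S$ into equal squares of side between $\tau$ and $2\tau$. Suppose every $B_i$ has a $\delta$-chart, and in each square the average of the $Z_i$ has modulus at most $\tau$. Then $B(z_0,s)$ is $\delta^{3/2}$-flat.*

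*Proof. Step 1: holomorphic transitions.* For each flat $B_i$, with chart $g_i$, there is an injective map $\hat g_i$ on $\Phi^{-1}(B(z_i,10\ell))$ such that $\hat g_i\circ F^{-1}$ is holomorphic and

$$|\hat g_i-g_i|\le C\delta^2r,\qquad|\hat g_i-\Phi|\le2\delta r.$$

In case (U) take $\hat g_i=g_i$. In case (P), apply Lemma 2, rescaled, to $F\circ g_i^{-1}$ on $B(z_i,0.9r)$, and take $\hat g_i=H^{-1}\circ F$.

If $|z_i-z_j|\le3\ell$, then $E_{ij}=\hat g_i\circ\hat g_j^{-1}-\mathrm{id}$ is defined and holomorphic on $B(z_j,6\ell)$, by covering. It is bounded by $4\delta r$, so $|E_{ij}'|\le C\delta$ on $B(z_j,5\ell)$.

*Step 2: gluing.* Let $G=S\setminus\bigcup_k\overline B(y_k,3\sqrt r)$ in case (a), and $G=S$ in case (b). For $z\in G$, define $\Psi(z)$ as the point $p\in\Phi^{-1}(B(z,\ell))$ solving

$$\sum_i\psi_i(z)\,\hat g_i(p)=z. \tag{2}$$

Choose $j$ with $|z-z_j|<\ell$ and put $\zeta=\hat g_j(p)$. Then (2) reads $\zeta+\sum_i\psi_i(z)E_{ij}(\zeta)=z$. By contraction it has a unique solution, which is smooth in $z$. Moreover $|\Phi(\Psi(z))-z|\le2\delta r$.

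For fixed $p$, the left side of (2) equals $\Phi(p)+\sum_i\psi_i(z)(\hat g_i(p)-\Phi(p))$. This is $C\delta$-Lipschitz in $z$ near $\Phi(p)$. Hence $\Psi$ is injective, and its image contains every $p$ with $B(\Phi(p),r)\subset G$.

Differentiating the equation for $\zeta$ shows that $F\circ\Psi$ has Beltrami coefficient

$$\nu=\frac{-\sum_iE_{ij}(\zeta)\,\bar\partial\psi_i}{1-\sum_iE_{ij}(\zeta)\,\partial\psi_i}.$$

If $\Phi(x)$ is a nearest vertex image to $z$, then $|\hat g_j(x)-\zeta|\le C\delta r$. Therefore $E_{ij}(\zeta)=g_i(x)-g_j(x)+O(\delta^2r)$. Since $\sum_i\bar\partial\psi_i=0$, we get

$$\nu=-X+O(\delta^2),\qquad X:=\sum_ie_i\,\bar\partial\psi_i,\qquad|X|\le C\delta. \tag{3}$$

*Step 3: straightening.* Extend $\nu$ by zero. The principal solution of the Beltrami equation is $w=\mathrm{id}+\mathcal C\varphi$, where $\varphi=\nu+\nu\mathcal B\varphi$ [AIM, Chapter 5]. Since $\mathcal B$ is bounded on $L^{20}$,

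$$\|\varphi\|_{20}\le C\delta,\qquad\|\varphi-\nu\|_{20}\le C\delta^2. \tag{4}$$

The operator $\mathcal C$ maps $L^{20}(S)$ boundedly into $C^{0.9}$, so $|w-\mathrm{id}|\le C\delta$. As $w$ is $2$-quasiconformal, $c|z-z'|^2\le|w(z)-w(z')|\le C|z-z'|^{1/2}$ on the unit disc.

The function $H=F\circ\Psi\circ w^{-1}$ is injective and holomorphic on $w(G)$. This set contains $B(z_0,0.045)$ minus at most $m$ discs of radius $Cr^{1/4}$ about the points $w(y_k)$. Call these discs *holes*.

*Step 4: removing the holes.* Choose $t\in[0.02,0.04]$ so that $\Gamma=\partial B(z_0,t)$ has distance at least $4c_0$ from every $y_k$, where $c_0=c_0(m)\in(0,0.001)$. Normalize $F$ so that $H(z_0+t)=0$ and $H'(z_0+t)=1$.

By Koebe distortion, $|H|\le C$ within $2c_0$ of $\Gamma$. So $|F|\le C$ on $\Phi^{-1}(\Gamma)$, and hence on $\Phi^{-1}(B(z_0,t))$ by the maximum principle. Thus $|H|\le C$ on all of its domain inside $\Gamma'=\partial B(z_0,t+c_0)$.

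Let $H_0$ be the Cauchy integral of $H$ over $\Gamma'$. Inside $\Gamma'$, Cauchy's formula gives

$$|H-H_0|\le Cr^{1/4}/\operatorname{dist}(\cdot,\text{holes}).$$

We claim that $|H_0'(w(z_0))|\ge c$. Otherwise take a limit of functions $H_0$ along a sequence with $\delta\to0$. The limit is nonconstant by our normalization. By Hurwitz's theorem it is injective off finitely many points, hence injective. But it has a critical point at $z_0$, a contradiction.

Now let $z=\Phi(p)\in B(z_0,0.01)$. Choose a circle about $z$, of radius at most $Cr^{1/10}$, at distance at least $r^{1/10}$ from all $y_k$. Every $p'$ lying over this circle equals $\Psi(z')$ for some $z'$ within $r$ of the circle. The point $w(z')$ is at distance at least $cr^{1/5}$ from the holes. So $F(p')=H(w(z'))=H_0(w(z))+O(r^{1/20})$. By the maximum principle,

$$F(p)=H_0(w(\Phi(p)))+O(r^{1/20}). \tag{5}$$

*Step 5: zooming in.* Put $F^*=z_0+(F-H_0(w(z_0)))/H_0'(w(z_0))$. Since $r^{1/20}\le\delta^{15}$, (5) gives the bound on face diameters. This bound implies the mesh condition in both (a) and (b). For $z=\Phi(p)\in B(z_0,s)$, (4) and (5) also give

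$$F^*(p)-\Phi(p)=\mathcal C\varphi(z)-\mathcal C\varphi(z_0)+O(s^2).$$

This is $O(\delta s^{0.9})=O(\delta^{0.8}s)$, which proves (a).

In case (b), the integral of $X$ over each small square is $O(\tau^3+r\tau)=O(\tau^3)$. To bound $\mathcal C(1_SX)$ at a point, estimate the squares within $3\tau$ of it directly, and freeze the Cauchy kernel on each of the others. This gives $\|\mathcal C(1_SX)\|_\infty\le C\tau\log(1/\tau)$. By (3) and (4), $\|\varphi+1_SX\|_{20}\le C\delta^2$. Hence, over $B(z_0,s)$,

$$|F^*-\Phi|\le C\big(\delta^2s^{0.9}+\tau\log(1/\tau)+s^2\big)\le\delta^{3/2}s.\qquad∎$$

## 4. Probabilistic inputs

We use the following known facts.

**(I1) Fields** ([DMS, Section 4]; see also [HY, Lemma 2.4]). For $b>0$, put

$$R_b=\sup\{r:h_r(0)+Q\log r=\gamma^{-1}\log b\},$$
$$h^b=h(R_b\,\cdot)+Q\log R_b-\gamma^{-1}\log b,\qquad\eta^b=R_b^{-1}\eta(b\,\cdot).$$

In the plane, $(h^b,\eta^b)$ has the same law $\mathbb P$ as $(h,\eta)$. Almost surely $R_b=b^{1/(\gamma\chi)+o(1)}$ as $b\to\infty$.

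For the sphere we use the infinite measure $\mathcal M$ on quantum spheres [DMS, Definition 4.21]. Write $A$ for the total area. By scaling, it suffices to prove Theorem 1 for $\mathcal G^{A/n}$, $\mathcal M$-almost everywhere. The Bessel excursion definition of $\mathcal M$ and its Markov property give the following.

* The event that $R_b$ exists has mass $Cb^{-2\chi/\gamma}$.
* Conditionally on this event, the law of $(h^b,\eta^b)$ does not depend on $b$. In the sphere case, $\mathbb P$ denotes this law.
* Almost everywhere, $R_b=b^{-1/(\gamma\chi)+o(1)}$ as $b\to0$.

In both cases, under $\mathbb P$ we have $h=h^0-\gamma\log|\cdot|$ on $\mathbb D$, where $h^0$ is a whole-plane GFF with $h^0_1(0)=0$. Outside $\mathbb D$, $h$ is the lateral part of $h^0$ plus an independent radial function.

**(I2) The curve.** The law of the unparametrized curve is invariant under complex affine maps. Segments with disjoint time interiors overlap in a $\mu_h$-null set. The curve is generated by an independent whole-plane GFF $h^{\rm IG}$ modulo $2\pi\chi$, equivariantly under translations and dilations. Its maximal segments in an open set are determined by $h^{\rm IG}$ on any $\delta$-neighbourhood of that set [GMS19, Lemma 2.4]. Except with probability decaying faster than any power of $t$, every segment in $\mathbb D$ of diameter at least $t$ contains a disc of radius $t^2$ [GHM, Proposition 3.4 and Remark 3.9].

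**(I3) Double edges.** If $x_1<x_2$ form a double edge, the boundary of $\eta([x_1,x_2-\varepsilon])$ lies in the two end cells. This is shown in the proof of [HY, Lemma 4.1], using only the meaning of $(L,R)$ as boundary lengths. In the plane, with probability at least $1-Ct^{-c}$, no map built from a shifted grid $\theta+\mathbb Z$ has a double edge with $x_1\le0$ and $x_2>t$ [HY, Proposition 4.2(i)].

**(I4) Qualitative convergence** [HY, Theorems 1.2 and 1.5]. In the plane, both embeddings exist and can be normalized so that, for every bounded disc $B$, two quantities tend to zero in probability. They are $\sup\{|F_n(x)-\eta(x)|:\eta(x)\in B\}$ and the largest diameter of an edge (U) or disc (P) meeting $B$.

### A regularity event

Fix a small $q=q(\gamma)\le1/20$. Given $\varepsilon_*$, let $\mathcal R$ be the event that:

* **(R1)** every segment of $\eta$ in $\mathbb D$ of diameter at least $\varepsilon_*^q$ contains a disc of radius $\varepsilon_*^{2q}$;
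* **(R2)** every disc of radius $\varepsilon_*^{2q}/2$ in $B(0,0.9)$ has $\mu_h$-mass at least $\varepsilon_*^{1/2}$.

On $\mathcal R$, every segment of duration less than $\varepsilon_*^{1/2}$ that meets $B(0,3/4)$ has diameter at most $\varepsilon_*^q$.

Call $\mathcal G^\varepsilon$ *tame* if its core is defined and each double edge satisfies one of the following:

1. Its end cells, and the cells of the vertices it deletes, all miss $B(0,1/2)$.
2. An end cell meets $B(0,1/2)$, and the deleted vertices are those between the ends.

On $\mathcal R$, for $\varepsilon\le\varepsilon_*$, the cells in alternative 2 have a union of diameter at most $2\varepsilon_*^q$, by (I3). Put

$$\mathcal E=\mathcal R\cap\{\varepsilon\le\varepsilon_*\}\cap\{\mathcal G^\varepsilon\text{ is tame}\}.$$

**Lemma 4.** *We have $\mathbb P(\mathcal R^c)\le C\varepsilon_*^c$. In the plane, with probability at least $1-C\varepsilon_*^c$, all $\mathcal G^\varepsilon$ with $\varepsilon\le\varepsilon_*$ are tame.*

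*Proof.* For (R1), use (I2). For (R2), use the standard negative moment bound $\mathbb E[\mu_{h^0}(B(z,t))^{-1}]\le Ct^{-C}$ and a union bound over a grid. The failure probability is at most $C\varepsilon_*^{1/2-Cq}$.

In the plane, a double edge violating tameness has $\eta([x_1,x_2-\varepsilon])\supset B(0,1/2)$, by (I3). On $\mathcal R$ this forces $x_1\le-\varepsilon_*^{2/3}$ and $x_2\ge\varepsilon_*^{2/3}$. Some shift of the grid $3\varepsilon_*\mathbb Z$ has no point in the time intervals of the two end cells. Enlarging these intervals preserves (1), so the shifted grid has a corresponding double edge. Now use (I3) and Brownian scaling. ∎

Our triangulated surface is $\mathcal G^\varepsilon$ in case (U) and its core in case (P). On the faces having a vertex $x$ with $|\eta(x)|<1/2$, define $\Phi$ by affine interpolation of $x\mapsto\eta(x)$. We always take

$$10\,\varepsilon_*^q\le r^2. \tag{6}$$

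On $\mathcal E$, the assumptions on $\Phi$ in Section 3 and Proposition 3 then hold. In case (P), this uses that a deleted vertex in $B(0,1/2)$ is within $2\varepsilon_*^q$ of a surviving one. We take $F$ to be the global embedding. On the sphere, we put $\infty$ inside a face that misses $\Phi^{-1}(\Omega)$, and in case (P) inside its interstice.

## 5. Decoupling

Let $B=B(z,r)$. Take each maximal time interval on which $\eta$ stays in $3B$ and visits $2\overline B$, and trim it to the times between its first and last visits to $2\overline B$. The resulting segments, parametrized by quantum area from time zero, are the *strands* of $B$. There are finitely many. By (I2), the unordered collection of strands is determined by $h$ and $h^{\rm IG}$ on $4B$. The *phase* of a strand is its true starting time divided by $\varepsilon$, modulo $1$.

The following rule computes a picture from the strands, their phases and $\varepsilon$.

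1. Cut the strands into pieces at the times prescribed by the phases. If a piece meeting $\frac32B$ has diameter greater than $r/100$, return a cemetery value.
2. Read off the edges at these pieces, and their cyclic order, from the shared boundary arcs.
3. In case (P), delete the vertices lying between the ends of a double edge within a strand, and merge its two edges.
4. Return the faces whose $\Phi$-image meets $B$, or the cemetery value if this does not define a picture.

The cemetery value counts as not flat. The rule commutes with complex affine maps. If $5B\subset\Omega$, it returns the true picture on $\mathcal E$.

Define the *local law* $\mathbb L_v$ by applying this rule to the unit disc, with the field $h^0-h^0_5(0)$, an independent curve, cell duration $v$ and independent uniform phases. This law is rotation invariant.

Consider discs $B_i=B(z_i,r)$, $1\le i\le m$, with the $5B_i$ disjoint and contained in $\Omega\setminus\{0\}$. After rescaling $B_i$ and recentring the field, the cell duration becomes

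$$V_i=\varepsilon\,r^{-\gamma Q}e^{-\gamma h_{5r}(z_i)}.$$

For deterministic $\varepsilon$, let $\widetilde{\mathbb P}_\varepsilon$ be the law under which the pictures are computed from the true strands and independent uniform phases.

**Lemma 5 (the phases are nearly uniform).** *Assume (6), and let $\Theta\ge0$ be a function of the pictures and the $V_i$. In the plane,*

$$\mathbb E[\Theta;\mathcal E]\le(1+\varepsilon_*^{1/4})\,\widetilde{\mathbb E}_\varepsilon\Theta.$$

*On the sphere, with $\varepsilon=A/n$, we have $\mathbb E[\Theta;\mathcal E]\le Cn\sup_{\varepsilon'\le\varepsilon_*}\widetilde{\mathbb E}_{\varepsilon'}\Theta$.*

*Proof.* Condition on the unparametrized curve, which we may assume satisfies (R1). Immediately before and after each strand, the curve crosses the annulus $3B_i\setminus2\overline B_i$. For strand $j$, choose a disc $D_j$ of radius $\varepsilon_*^{2q}$ filled during the crossing that is nearer to time zero. These discs are disjoint, so their number $k$ is at most $\varepsilon_*^{-4q}$.

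Let $\phi_j\ge0$ be a rescaled copy of a fixed smooth bump, supported in $D_j$, with Dirichlet norm $1$ and with $\phi_j\ge c$ on $\frac12D_j$. By (I1), $h=h'+\sum_j\xi_j\phi_j$, where the $\xi_j$ are independent standard Gaussians, independent of $h'$. Condition on $h'$ as well. This fixes the circle averages $h_{5r}(z_i)$. It also fixes the parametrized strands, since they meet the $D_j$ in null sets.

The masses

$$M_j=\mu_h(D_j)=\int_{D_j}e^{\gamma\xi_j\phi_j}\,d\mu_{h'}$$

are now independent, and $M_j$ is an increasing convex function of $\xi_j$. On $\mathcal R$ we have $M_j'(\xi_j)\ge\sigma:=c\varepsilon_*^{1/2}$.

Let $p_j$ be the sub-probability density of $M_j$ on the event $\{M_j'\ge\sigma\}$. In the variable $\xi_j$, it is the Gaussian density times $1/M_j'$ on a half-line, where $1/M_j'$ is decreasing and at most $1/\sigma$. So the supremum and the total variation of $p_j$ are at most $C/\sigma$. The corresponding density of $M_j/\varepsilon$ modulo $1$ is therefore

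$$\varepsilon\sum_{l\in\mathbb Z}p_j(\varepsilon(l+\theta))\le1+C\varepsilon/\sigma\le1+C\varepsilon_*^{1/2}.$$

The starting time of a strand is a constant plus or minus the sum of the $M_j$ filled between it and time zero. This transformation is triangular, with integer entries and diagonal entries $\pm1$. It therefore preserves the uniform measure on the torus. So the phases have joint sub-density at most $(1+C\varepsilon_*^{1/2})^k\le1+\varepsilon_*^{1/4}$. This proves the first claim.

On the sphere, use one more disc $D_0$, filled during the crossing after the last strand. Its mass enters $A$ but no starting time. Hence $(M_1,\dots,M_k,A)$ has joint sub-density at most $(C/\sigma)\prod_{j\ge1}p_j$. Apply the preceding bound for each value of $A\in(0,n\varepsilon_*]$, and integrate. ∎

Call points of $B(0,0.35)$ *separated* if they are at distance at least $2\sqrt r$ from each other and from $0$. Put $a=\min(1/4,\,1/(4\chi^2))$.

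**Lemma 6 (mixing).** *Let $z_1,\dots,z_m$ be separated. Let $\mathcal F$ be generated by $h^0$ and $h^{\rm IG}$ outside $\bigcup_iB(z_i,\sqrt r)$. Off an $\mathcal F$-event of probability at most $Ce^{-c/\sqrt r}$, the following hold under $\widetilde{\mathbb P}_\varepsilon(\cdot\mid\mathcal F)$.*

* *The pairs (picture of $B_i$, $V_i$) are independent.*
* *Each $\log V_i$ is Gaussian with variance at least $1$.*
* *Given $V_i=v$, the law $\mathbb L'$ of the picture of $B_i$ satisfies*

$$\|\mathbb L'-\mathbb L_v\|_{\rm TV}\le Cr^a,\qquad\mathbb L'(E)\le C\,\mathbb L_v(E)^{1/2}\quad\text{for every event }E.$$

*Proof.* By the Markov property, in each $B(z_i,\sqrt r)$ each field is an independent zero-boundary GFF plus an $\mathcal F$-measurable harmonic function $\mathfrak h$. We include $-\gamma\log|\cdot|$ in $\mathfrak h$ for the first field. This gives the independence.

The average of the zero-boundary field on $\partial B(z_i,5r)$ is Gaussian with variance $\log(1/(5\sqrt r))$. It is independent of the recentred field inside that circle. This gives the claim about $V_i$. It also shows that the corresponding average of $h^{\rm IG}$ modulo $2\pi\chi$ has density $1+O(r^{1/(4\chi^2)})$ relative to the uniform law.

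It remains to compare the recentred fields on $4B_i$. For a whole-plane GFF, $\sqrt r\sup_{B(z_i,\sqrt r/2)}|\nabla\mathfrak h|$ has a fixed law with a Gaussian tail. So off the exceptional event, $|\nabla\mathfrak h|\le r^{-3/4}$ on $5B_i$. Call such an $\mathfrak h$ good.

For good $\mathfrak h$, a cutoff of $\mathfrak h-\mathfrak h(z_i)$ between $4B_i$ and $5B_i$ has Dirichlet energy at most $Cr^{1/2}$. By Cameron–Martin, the laws $P_1,P_2$ of the recentred field for two good harmonic parts have a relative density with second moment at most $1+Cr^{1/2}$. Hence $\|P_1-P_2\|_{\rm TV}\le Cr^{1/4}$ and $P_1(E)^2\le2P_2(E)$.

The recentred whole-plane fields defining $\mathbb L_v$ are mixtures of such laws, in which the good parts have weight at least $1-Cr$. Average over this mixture, and then apply the rule for pictures. ∎

## 6. The iteration

Let $\mathsf p(\delta,v)=\mathbb L_v(\text{not }\delta\text{-flat})$. Our induction hypothesis is

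$$\mathsf H(\delta,r,u):\qquad\int_v^{ev}\mathsf p(\delta,t)\,\frac{dt}t\le r^8\quad\text{for all }0<v\le u.$$

### From the local law to the map

Assume $\mathsf H(\delta,r,u)$ and (6), and take the grid of Section 3. Let $\mathcal V$ be the event that $\varepsilon_*r^{-\gamma Q}e^{-\gamma h_{5r}(z_i)}\le u$ at all grid points with $|z_i|\ge2\sqrt r$. Each such circle average is Gaussian with nonnegative mean and variance $\log(1/(5r))$. So for every $J$ there is $C_J$ such that

$$\varepsilon_*\le ur^{C_J}\quad\Longrightarrow\quad\mathbb P(\mathcal V^c)\le r^J. \tag{7}$$

If $\log V$ is Gaussian with variance at least $1$, the suprema of its density over consecutive unit intervals have bounded sum. Thus $\mathbb E[\mathsf p(\delta,V);V\le u]\le Cr^8$. By Lemma 6 and Jensen's inequality, for $m$ separated points and every $\varepsilon$,

$$\widetilde{\mathbb P}_\varepsilon\big(B_i\text{ is not }\delta\text{-flat and }V_i\le u,\text{ for all }i\le m\big)\le Cr^{4m}.$$

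Let $\mathcal A_m$ be the event that there are $m$ separated grid points whose discs are not $\delta$-flat. There are $O(r^{-2})$ grid points, so Lemma 5 gives

$$\mathbb P(\mathcal A_m\cap\mathcal E\cap\mathcal V)\le\begin{cases}Cr^{2m}&\text{in the plane},\\ Cnr^{2m}&\text{on the sphere}.\end{cases} \tag{8}$$

Off $\mathcal A_m$, the hypothesis of Proposition 3(a) holds. Indeed, take the $y_k$ to be a maximal separated family of bad grid points, together with $0$.

### From the map to the local law

**Lemma 7.** *Work in the plane. Let $10v^q\le s^2$, $\varepsilon_*=v$ and $\varepsilon=4^{\gamma^2}s^{\gamma Q}v\le v$. Then for every $\delta$,*

$$\int_v^{ev}\mathsf p(\delta,t)\,\frac{dt}t\le C\sqrt{\log(1/s)}\,\Big(\mathbb P\big(\mathcal E\cap\{B(\tfrac14,s)\text{ is not }\delta\text{-flat}\}\big)+v^c\Big)^{1/2}.$$

*Proof.* By Lemma 4, and Lemma 5 applied to the indicator of flatness, $\widetilde{\mathbb P}_\varepsilon(\text{not flat})$ is at most $C$ times the quantity in the large parentheses.

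For this disc, $\log V$ is Gaussian with mean $\log v$ and variance $\gamma^2\log(1/(5s))$. It is independent of the recentred field. That field differs from the one defining $\mathbb L_V$ by a deterministic function whose cutoff has bounded Dirichlet energy. Cameron–Martin and Jensen's inequality give

$$\mathbb E\,\mathsf p(\delta,V)\le C\,\widetilde{\mathbb P}_\varepsilon(\text{not flat})^{1/2}.$$

Finally, the density of $\log V$ on $[\log v,\log v+1]$ is at least $c/\sqrt{\log(1/s)}$. ∎

### The two steps

Put $K=75/a$, so that $K\ge300$.

**Lemma 8.** *Fix $J\in\mathbb N$. There is $C$ such that, for small $\delta$, if $r\le\delta^K$, $u\le1$ and $\mathsf H(\delta,r,u)$ holds, then*

$$\text{(a)}\ \ \mathsf H(\delta^{3/4},r^J,ur^C)\qquad\text{and}\qquad\text{(b)}\ \ \mathsf H(\delta^{3/2},r^{a/40},ur^C).$$

*Proof.* Work in the plane with $z_0=1/4$ and $s=\delta^2$. Let $v\le ur^C$, and take $\varepsilon,\varepsilon_*$ as in Lemma 7. For $C$ large, (6) holds, and $v^c$, $\mathbb P(\mathcal E^c)$ and $\mathbb P(\mathcal V^c)$ are all at most $r^{20J}$.

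(a) Use (8) with $m=10J$, and Proposition 3(a). The probability in Lemma 7, for accuracy $\delta^{3/4}$, is at most $Cr^{20J}$. So the integral there is at most $C\sqrt{\log(1/s)}\,r^{10J}\le r^{8J}$.

(b) By (8) with $m=1$, all $B_i$ are $\delta$-flat except with probability $Cr^2$.

Fix a measurable selection of a $\delta$-chart for each $\delta$-flat picture. To choose $g_i$, rotate the picture by an independent uniform number of quarter turns, apply the selection, and rotate back. Put $Z_i=0$ if $B_i$ is not flat. Then $|Z_i|\le C$. By rotation invariance and the sign change noted in Section 3, $Z_i$ has mean zero under every $\mathbb L_t$.

For separated $z_i,z_j$, Lemma 6 therefore gives $|\widetilde{\mathbb E}_\varepsilon Z_i\overline{Z_j}|\le Cr^a$. By Lemmas 4 and 5, the law of the two pictures restricted to $\mathcal E$ is within $Cv^c$ in total variation of their law under $\widetilde{\mathbb P}_\varepsilon$. Hence

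$$|\mathbb E[Z_i\overline{Z_j};\mathcal E]|\le Cr^a.$$

In a square of side about $\tau=\delta^5$, the proportion of pairs of grid points that are not separated is $O(r/\tau^2)$. Apply Chebyshev's inequality in each of the $O(\tau^{-2})$ squares. The probability that $\mathcal E$ holds and some average has modulus greater than $\tau$ is at most

$$C\tau^{-4}(r^a+r\tau^{-2})\le C\delta^{-30}r^a\le Cr^{a/2}.$$

By Proposition 3(b) and Lemma 7, the integral for accuracy $\delta^{3/2}$ is at most $C\sqrt{\log(1/s)}\,r^{a/4}\le r^{a/5}$. ∎

**Proposition 9.** *There is $C_1$ such that $\mathsf H(\delta,\delta^K,\delta^{C_1})$ holds for all small $\delta$.*

*Proof.* Put $K'=60K/a$, and suppose $\mathsf H(\delta,\delta^{K'},u)$ holds with $u\le1$. Lemma 8(b) gives $\mathsf H(\delta^{3/2},(\delta^{3/2})^K,u\delta^C)$. Now apply Lemma 8(a), with $J$ fixed so that $3KJ/2\ge9K'/8$. For a constant $C_2$ and all small $\delta$, we obtain

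$$\mathsf H(\delta,\delta^{K'},u)\ \Longrightarrow\ \mathsf H\big(\delta^{9/8},(\delta^{9/8})^{K'},u\delta^{C_2}\big). \tag{9}$$

To start the induction, note that (I4) extends to real $\varepsilon\to0$. Indeed, put $n=\lceil1/\varepsilon\rceil$ and $b=n\varepsilon\in[1,2]$. Then $\mathcal G^\varepsilon$ is the map $\mathcal G^{1/n}$ of $(h^b,\eta^b)$, and $1\le R_b\le R_2$.

So for fixed small $\delta_0$ and $s$, the global embedding is a $\delta_0$-chart on $B(1/4,s)$ with probability tending to $1$. By Lemma 7, $\mathsf H(\delta_0,\delta_0^{K'},u_0)$ holds for some $u_0\in(0,1]$.

Iterating (9) gives $\mathsf H(\delta_k,\delta_k^{K'},u_k)$, where

$$\delta_k=\delta_0^{(9/8)^k},\qquad u_k=u_0\prod_{j<k}\delta_j^{C_2}\ge u_0\delta_k^{8C_2}.$$

Given a small $\delta$, choose $k$ with $\delta^{9/8}\le\delta_k\le\delta$. Monotonicity of flatness gives the claim with $C_1=9C_2+1$. ∎

## 7. Proof of Theorem 1

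Let $N$ be a large power of two and let $N\le n<2N$. For a small $\beta>0$, put

$$\varepsilon_*=N^{-1/2},\qquad\delta=N^{-\beta},\qquad r=\delta^K,\qquad u=\delta^{C_1}.$$

Take $b=\delta^{-9\gamma\chi/4}$ in the plane and $b=\delta^{9\gamma\chi/4}$ on the sphere. In both cases $R_b=\delta^{-9/4+o(1)}$ almost everywhere.

We apply the preceding sections to $(h^b,\eta^b)$, with $z_0=0$. In these coordinates our map has cell duration $1/(nb)$ in the plane and $A/(nb)$ on the sphere. For small $\beta$ this is eventually at most $\varepsilon_*$. On the sphere, passing from $\mathbb P$ to $\mathcal M$ multiplies all bounds by $C\delta^{-9\chi^2/2}$.

**Borel–Cantelli.** The events $\mathcal R$ and $\mathcal V$ depend on $N$ but not on $n$. By Lemma 4 and (7), we can fix $\beta$ so small that (6) holds and

$$\delta^{-9\chi^2/2}\,\mathbb P(\mathcal R^c\cup\mathcal V^c)\le Cr.$$

This is summable over dyadic $N$, so $\mathcal R\cap\mathcal V$ eventually holds almost everywhere. In the plane, Lemma 4 also gives tameness for all large $n$.

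On the sphere, tameness eventually follows from $\mathcal R$. In the original coordinates, the disc $B'=B(0,R_b/2)$ carries a proportion $1-o(1)$ of the mass. Consider a double edge.

* If its end cells miss $B'$, then by (I3) $B'$ lies on one side of it. That side is kept, and the cells on the other side miss $B'$.
* If an end cell meets $B'$, the cells between the ends have a union of diameter at most $2\varepsilon_*^qR_b\to0$. Since $\mu_h$ has no atoms, they have mass $o(1)$, so they form the deleted side.

With $\beta$ now fixed, choose $m$ so large that $\delta^{-9\chi^2/2}N^2r^{2m}\le N^{-1}$. Proposition 9 allows us to use (8). Summing (8) over $n\in[N,2N)$ and then over dyadic $N$ shows that, almost everywhere, $\mathcal A_m$ fails for all large $n$. So Proposition 3(a) applies for all large $n$.

**The error bound.** Let $F^*$ be the map from Proposition 3(a). Put $F_n=R_bF^*$ and $\rho=R_b\delta^2=\delta^{-1/4+o(1)}$. Every vertex $x$ of our surface with $|\eta(x)|<\rho$ satisfies

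$$|F_n(x)-\eta(x)|\le\rho\,\delta^{3/4}=\delta^{1/2+o(1)}.$$

By covering, the $F_n$-image of $\Phi^{-1}(B(0,\delta^2))$ contains $B(0,\rho/2)$. So if $|\eta(x)|\ge\rho$, injectivity puts $F_n(x)$ outside $B(0,\rho/2)$, and $d(F_n(x),\eta(x))\le C/\rho$.

Likewise, every embedded face meeting $B(0,\rho/2)$ has diameter at most $R_b\delta^{14}$. A packing disc meeting $B(0,\rho/2)$ belongs to a vertex of such a face, so its radius obeys the same bound. All other faces and discs have spherical diameter at most $C/\rho$.

Finally, let $t$ be any time. Let $x$ be the vertex of its cell or, if that vertex is deleted, an end of the outermost double edge that deletes it. By $\mathcal R$ and tameness, either $|\eta(t)-\eta(x)|\le2\varepsilon_*^qR_b$, or both points lie outside $B(0,R_b/2)$. The point $\eta_n(t)$ equals $F_n(x)$ or lies on the disc of $x$.

All these errors are at most $\delta^{1/4+o(1)}$, which proves the theorem with $\alpha=\beta/5$. The slack in the exponent also absorbs a fixed random affine change of coordinates, such as the normalization $\eta(1/2)=0$, $\eta(1/4)=1$ used for the sphere in [HY]. ∎
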